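\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Ikeda type lift for $E_7$]
{An elementary construction of the Ikeda type lift for the exceptional group of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

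\begin{document}

\begin{abstract}
Let $\Gamma$ be Baily's arithmetic group acting on the exceptional tube domain $\T\subset\C^{27}$. For $k\ge 10$, Kim and Yamauchi attached to every Hecke eigenform in $S_{2k-8}(SL_2(\Z))$ a non-zero Hecke eigen cusp form of weight $2k$ for $\Gamma$. We give a short classical proof of their theorem. The analysis of Fourier--Jacobi coefficients by representation theory is replaced by a divisibility property of the Siegel series, which follows in a few lines from its functional equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be the group of type $E_{7,3}$ over $\Q$ studied by Baily \cite{B}. It acts on a tube domain $\T\subset\C^{27}$, and we put $\Gamma=\bG(\Z)$. Ikeda \cite{Ik1} discovered that Siegel cusp forms arise when the Satake parameters of an elliptic eigenform are substituted into the Fourier coefficients of Siegel Eisenstein series. Hermitian and quaternionic versions followed (\cite{Ik2}, \cite{Ya}), and Kim and Yamauchi \cite{KY} obtained the version for $\T$. Our aim is to give a simpler proof of their result.

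To state it, we use the notation of Sections \ref{Cayley}--\ref{Eis}. For $k\ge10$ and $T\in\J(\Z)_+$, Karel \cite{Ka} expressed the $T$-th Fourier coefficient of the Eisenstein series $E_{2k}$ on $\T$ as
$$C_{2k}\det(T)^{\frac{2k-9}2}\prod_{p\mid\det(T)}\widetilde f^p_T\big(p^{\frac{2k-9}2}\big),$$
where the Laurent polynomials $\widetilde f^p_T$ do not depend on $k$. Take a normalized Hecke eigenform $f=\sum_{m\ge1}c(m)q^m$ in $S_{2k-8}(SL_2(\Z))$, write $c(p)=p^{\frac{2k-9}2}(\alpha_p+\alpha_p^{-1})$, and put
$$F(Z)=\sum_{T\in\J(\Z)_+}A(T)\,\e((T,Z)),\qquad
A(T)=\det(T)^{\frac{2k-9}2}\prod_{p\mid\det(T)}\widetilde f^p_T(\alpha_p).$$
Here $\e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\begin{theorem}[Kim--Yamauchi]\label{main1}
For every $k\ge10$, the series $F$ converges on $\T$ to a non-zero cusp form of weight $2k$ for $\Gamma$, and $F$ is a Hecke eigenform.
\end{theorem}

The proof gives the eigenvalues, so the second theorem of \cite{KY} follows as well. Let $\pi_f$ and $\pi_F$ be the cuspidal representations attached to $f$ and $F$.

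\begin{theorem}[Kim--Yamauchi]\label{main2}
The standard $L$-function of $\pi_F$, of degree $56$, is
$$L(s,\pi_F,St)=L(s,{\rm Sym}^3\pi_f)\prod_{i=-4}^4L(s+i,\pi_f)\prod_{i=-8}^8L(s+i,\pi_f).$$
\end{theorem}

The difficulty in Theorem \ref{main1} is to show that the Fourier--Jacobi coefficients of $F$, indexed by $2\times2$ matrices $S$, are Jacobi forms. We know of two earlier proofs. The one in \cite{KY} sets up the Weil representation of a Jacobi subgroup of $\bG$ and unfolds the adelic Eisenstein series against theta functions. It then applies Ikeda's lemma on compatible families \cite[Lemma 10.2]{Ik2}. The later proof \cite{KY2} follows the simplified method of Ikeda and Yamana \cite{IY}. It uses degenerate principal series, their Whittaker functionals, and local Fourier--Jacobi expansions. It also treats higher levels, which we do not consider.

The present proof of Theorem \ref{main1} uses no adeles, no representation theory and no unfolding. We first write
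\begin{equation}\label{linear-intro}
A(T)=\sum_{a^2\mid\det(T)}a^{2k-9}\,\phi(a,T)\,c(\det(T)/a^2)
\end{equation}
with integers $\phi(a,T)$ independent of $k$ and $f$. The main observation (Lemma \ref{key}) is that $\phi(a,T)$ depends only on $T$ modulo $a$, and that only divisors $a$ of $\det(S)$ contribute to \eqref{linear-intro}, where $S$ is the upper left $2\times 2$ block of $T$. Hence each theta component of index $S$ has the form $f|R$. Here $R$ is a finite linear combination of integral matrices of determinant $\det(S)$, and it is the same for all $k$ and $f$. The required transformation law thus reduces to an identity in one finite-dimensional vector space. We read this identity off from $E_{2k}$ by letting $k\to\infty$.

Apart from standard facts on $\T$ and on elliptic modular forms, we quote only Theorem \ref{baily} (Baily) and Theorem \ref{karel} (Karel). Both are also inputs to \cite{KY}. Several ideas are borrowed. The plan of decomposing into theta functions and comparing with Eisenstein series of varying weight is Ikeda's \cite{Ik1}, and so is the interpolation argument for Hecke operators. Their adaptation to $\T$, including the choice of generators of $\Gamma$, is from \cite{KY}. Formula \eqref{linear-intro} is the analogue of Kohnen's linear version of the Ikeda lift \cite{Ko}; for primitive $T$ its local form appears in \cite[Section 4.2]{KY3}. Our contribution is Lemma \ref{key}(2) and its use in Section \ref{FJ}.

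The sections are arranged as follows. Sections \ref{Cayley} and \ref{group} fix notation for the Jordan algebra and the group. Section \ref{Eis} recalls Karel's theorem and proves the properties of $\phi(a,T)$. Section \ref{FJ} constructs the elements $R$ and proves their transformation law. Theorem \ref{main1} is proved in Sections \ref{construction} and \ref{Hecke}, and Theorem \ref{main2} in Section \ref{Lfun}.

\section{Cayley numbers and the exceptional Jordan algebra}\label{Cayley}

General references for this section and the next are \cite{B} and \cite{Kim}. Let $\mathfrak C$ be the definite Cayley algebra over $\Q$, with $\tr(x)=x+\bar x$ and $N(x)=x\bar x$. Let $\mathfrak o$ be Coxeter's order of integral Cayley numbers; it is self-dual for $\tr(\bar xy)$. Let $\J(\Z)$ be the lattice of matrices
$$X=\begin{pmatrix}a&x&y\\ \bar x&b&z\\ \bar y&\bar z&c\end{pmatrix},\qquad a,b,c\in\Z,\quad x,y,z\in\mathfrak o,$$
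and put $\J(K)=\J(\Z)\otimes K$ for $K=\Q,\R,\C$. All operations, including $x\mapsto\bar x$, are extended $K$-linearly. We set
$$(X,Y)=\tfrac12\tr(XY+YX),\qquad \det(X)=abc-aN(z)-bN(y)-cN(x)+\tr((xz)\bar y).$$
The lattice $\J(\Z)$ is self-dual for $(\ ,\ )$. The symmetric bilinear product $\times$ is defined by requiring that $(X\times X,Y)$ be the derivative of $\det$ at $X$ in the direction $Y$. Put $E=\diag(1,1,1)$ and $e_3=\diag(0,0,1)$.

The squares of invertible elements form an open self-dual cone $\J(\R)_+$. The subscripts $+$ and $\ge0$ denote intersection with this cone and with its closure. The exceptional domain is $\T=\J(\R)+\sqrt{-1}\,\J(\R)_+$.

Let $\bM'(\Z)$ be the group of automorphisms $U$ of the lattice $\J(\Z)$ that preserve $\det$. It is stable under the transpose $U\mapsto{}^tU$, and
\begin{equation}\label{adjoint}
UX\times UX={}^tU^{-1}(X\times X).
\end{equation}

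We use the block notation
$$[S,v,n]=\begin{pmatrix}S&v\\ {}^t\bar v&n\end{pmatrix},\qquad
S=\begin{pmatrix}a&x\\ \bar x&b\end{pmatrix},\qquad \det(S)=ab-N(x).$$
Let $\J_2(\Z)_+$ be the set of integral $S$ with $a>0$ and $\det(S)>0$. An integral $T=[S,v,n]$ lies in $\J(\Z)_+$ if and only if $S\in\J_2(\Z)_+$ and $\det(T)>0$.

The lattice $\Lambda=\mathfrak o^2$ has rank $16$ and is self-dual for $\la v,u\ra=\tr(\bar v_1u_1+\bar v_2u_2)$. Left multiplication by $S\in\J_2(\Z)_+$ is a self-adjoint operator, and $\la Sv,u\ra$ is an even positive definite form on $\Lambda$. Since $\bar x(xy)=N(x)y$, the inverse operator $S^{-1}$ is left multiplication by $\det(S)^{-1}\left(\begin{smallmatrix}b&-x\\-\bar x&a\end{smallmatrix}\right)$. Expanding the definitions gives
\begin{gather}
([S,v,n],[W,u,\tau])=(S,W)+\la v,u\ra+n\tau,\qquad (S,u\,{}^t\bar u)=\tfrac12\la Su,u\ra,\label{pairing}\\
\det[S,v,n]=\det(S)\big(n-\tfrac12\la S^{-1}v,v\ra\big).\label{det}
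\end{gather}
By \eqref{det}, for each $y\in\Lambda$ the group $\bM'(\Z)$ contains the linear map
\begin{equation}\label{shift}
[S,v,n]\longmapsto\big[S,\ v+Sy,\ n+\la v,y\ra+\tfrac12\la Sy,y\ra\big].
\end{equation}

\section{The group of type $E_{7,3}$ and its modular forms}\label{group}

Baily defines $\bG$ as the stabilizer of a quartic form and an alternating form on $\J(\Q)\oplus\Q\oplus\J(\Q)\oplus\Q$. The subgroup $\Gamma$ is the stabilizer of the lattice $\J(\Z)\oplus\Z\oplus\J(\Z)\oplus\Z$, and the Siegel parabolic subgroup $\bP$ is the stabilizer of the line through $(0,1,0,0)$. The action of $\bG(\R)$ on $\T$ and the factor of automorphy are given by
$$g\,w(Z)=j(g,Z)\,w(gZ),\qquad w(Z)=(Z,\det(Z),Z\times Z,1).$$
The kernel of the action is $\{\pm1\}$. The group $\Gamma$ contains the following elements, for $B\in\J(\Z)$ and $U\in\bM'(\Z)$:
\begin{align*}
p_B(X,\xi,X',\xi')&=\big(X+\xi'B,\ \xi+(B,X')+(B\times B,X)+\xi'\det(B),\\
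&\qquad X'+2B\times X+\xi'B\times B,\ \xi'\big),\\
U(X,\xi,X',\xi')&=(UX,\ \xi,\ {}^tU^{-1}X',\ \xi'),\\
\iota(X,\xi,X',\xi')&=(-X',-\xi',X,\xi).
\end{align*}
They send $Z$ to $Z+B$, $UZ$ and $-Z^{-1}$ respectively, and $j(p_B,Z)=j(U,Z)=1$.

\begin{theorem}[{\cite[Theorem 5.2]{B}}]\label{baily}
The elements $p_B$ and $\iota p_B\iota^{-1}$ with $B\in\J(\Z)$ generate $\Gamma$, and $\bG(\Q)=\bP(\Q)\Gamma$.
\end{theorem}

\begin{lemma}\label{gen}
Put $\iota_3=p_{e_3}\,\iota p_{e_3}\iota^{-1}\,p_{e_3}$. For $Z=[W,u,\tau]\in\T$ we have
$$\iota_3Z=\Big[W-\frac{u\,{}^t\bar u}\tau,\ -\frac u\tau,\ -\frac1\tau\Big],\qquad j(\iota_3,Z)=-\tau.$$
The group $\Gamma$ is generated by $-1$, the elements $p_B$, the group $\bM'(\Z)$, and $\iota_3$.
\end{lemma}

\begin{proof}
The vector $\iota p_{e_3}\iota^{-1}w(Z)$ has last component $1-\tau$ and first component
$$Z-2e_3\times(Z\times Z)=[(1-\tau)W+u\,{}^t\bar u,\ u,\ \tau].$$
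Composing on both sides with $\tau\mapsto\tau+1$ gives the two formulas.

The cyclic permutations of the three indices belong to $\bM'(\Z)$. Let $\iota_1,\iota_2$ be the conjugates of $\iota_3$ under them. By the formula just proved, $\iota_1\iota_2\iota_3$ fixes $\sqrt{-1}E$ and has derivative $-1$ there. The same holds for $\iota$. So $\iota=\pm\iota_1\iota_2\iota_3$ by Cartan's uniqueness theorem, and Theorem \ref{baily} applies.
\end{proof}

Put $(\Phi|_{2k}g)(Z)=j(g,Z)^{-2k}\Phi(gZ)$. A modular form of weight $2k$ is a holomorphic function $\Phi$ on $\T$ fixed by $\Gamma$ under this action. It has an expansion
\begin{equation}\label{fourier}
\Phi(Z)=\sum_{T\in\J(\Z)_{\ge0}}a_\Phi(T)\,\e((T,Z)).
\end{equation}
Since $\bG(\Q)=\Gamma\bP(\Q)$, it is a cusp form exactly when $a_\Phi$ is supported on $\J(\Z)_+$.

\section{Eisenstein series and Siegel series}\label{Eis}

From now on $k\ge10$ and $\kappa=2k-8$. The series
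$$E_{2k}(Z)=\sum_{\gamma\in(\Gamma\cap\bP(\Q))\backslash\Gamma}j(\gamma,Z)^{-2k}$$
converges absolutely to a modular form of weight $2k$. For a prime $p$ and $r\ge0$, let $\Omega_r$ be the set of $Y\in\J(\Z)/p^r\J(\Z)$ with $Y\times Y\equiv0\bmod p^r$ and $\det(Y)\equiv0\bmod p^{2r}$.

\begin{theorem}[\cite{Ka}]\label{karel}
For $T\in\J(\Z)_+$, define a power series $f^p_T$ by
\begin{equation}\label{siegel}
(1-p^{-1}X)(1-p^{-5}X)f^p_T(X)=\sum_{r\ge0}p^{-9r}X^r\sum_{Y\in\Omega_r}\e\big((T,Y)/p^r\big).
\end{equation}
Then $f^p_T$ is a polynomial over $\Z$ of degree $d=\ord_p\det(T)$, and $X^df^p_T(X^{-1})=f^p_T(X)$. The $T$-th Fourier coefficient of $E_{2k}$ is
$$C_{2k}\det(T)^{2k-9}\prod_pf^p_T(p^{9-2k}),$$
where $C_{2k}\ne0$ does not depend on $T$.
\end{theorem}

For \eqref{siegel} see \cite[pp.~187, 197]{Ka}. The functional equation is written out in \cite[p.~185]{Kim}. The Laurent polynomial of the introduction is $\widetilde f^p_T(X)=X^df^p_T(X^{-2})$.

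Define integers $\phi(a,T)$, for $a\ge1$, by
$$(1-X)f^p_T(X)=\sum_{j\ge0}\phi(p^j,T)X^j,\qquad \phi(a,T)=\prod_p\phi(p^{\ord_pa},T).$$
This is consistent because $f^p_T(0)=1$. The functional equation becomes
\begin{equation}\label{anti}
\phi(p^{d+1-j},T)=-\phi(p^j,T)\qquad(0\le j\le d+1).
\end{equation}
The next lemma is the key to the proof.

\begin{lemma}\label{key}
Let $T=[S,v,n]\in\J(\Z)_+$ and $a\ge1$.
\begin{enumerate}
\item If $T'\in\J(\Z)_+$ and $T'\equiv T\bmod a\J(\Z)$, then $\phi(a,T')=\phi(a,T)$.
\item If $a^2\mid\det(T)$ and $a\nmid\det(S)$, then $\phi(a,T)=0$.
\item We have $|\phi(a,T)|\le a^{21}$, and $\phi(a,UT)=\phi(a,T)$ for $U\in\bM'(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multiplicativity we may assume $a=p^j$.

(1) Only the terms $r\le j$ of \eqref{siegel} affect $\phi(p^j,T)$, and they depend only on $T$ modulo $p^j$.

(2) Put $\delta=\ord_p\det(S)$, so that $\delta\le j-1$, and consider
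$$T'=T+p^{2j-1-\delta}e_3\in\J(\Z)_+.$$
Since $2j-1-\delta\ge j$, part (1) gives $\phi(p^j,T)=\phi(p^j,T')$. By \eqref{det},
$$\det(T')=\det(T)+p^{2j-1-\delta}\det(S).$$
As $p^{2j}\mid\det(T)$, we get $\ord_p\det(T')=2j-1$. Now \eqref{anti} for $T'$ says $\phi(p^j,T')=-\phi(p^j,T')$.

(3) The coefficient of $X^r$ on the right of \eqref{siegel} has absolute value at most $p^{18r}$. We multiply that side by $1-X$, $(1-p^{-1}X)^{-1}$ and $(1-p^{-5}X)^{-1}$, whose coefficients have absolute value at most $1$. Hence $|\phi(p^j,T)|\le(j+1)^3p^{18j}\le p^{21j}$. Finally, ${}^tU$ permutes $\Omega_r$ by \eqref{adjoint}, so $f^p_{UT}=f^p_T$.
\end{proof}

For any modular form $f=\sum_{m\ge0}c(m)q^m$ in $M_\kappa(SL_2(\Z))$ and any $T\in\J(\Z)_+$, put
\begin{equation}\label{linear}
A_f(T)=\sum_{a^2\mid\det(T)}a^{\kappa-1}\phi(a,T)\,c(\det(T)/a^2).
\end{equation}
Let $E^1_\kappa\in M_\kappa(SL_2(\Z))$ be the Eisenstein series, normalized so that $c(m)=\sigma_{\kappa-1}(m)$ for $m\ge1$.

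\begin{lemma}\label{kohnen}
Let $f\in M_\kappa(SL_2(\Z))$ be a Hecke eigenform with $c(1)=1$ and $c(p)=p^{\frac{\kappa-1}2}(\alpha_p+\alpha_p^{-1})$. Then
$$A_f(T)=\det(T)^{\frac{\kappa-1}2}\prod_p\widetilde f^p_T(\alpha_p)\qquad(T\in\J(\Z)_+).$$
In particular, $A_{E^1_\kappa}(T)$ is the $T$-th Fourier coefficient of $C_{2k}^{-1}E_{2k}$.
\end{lemma}

\begin{proof}
By \eqref{anti}, $(1-X)f^p_T(X)=\sum_{0\le2j\le d}\phi(p^j,T)(X^j-X^{d+1-j})$. Therefore
$$\widetilde f^p_T(X)=\sum_{0\le2j\le d}\phi(p^j,T)\big(X^{d-2j}+X^{d-2j-2}+\cdots+X^{-(d-2j)}\big).$$
Now use $c(p^r)=p^{\frac{r(\kappa-1)}2}(\alpha_p^r+\alpha_p^{r-2}+\cdots+\alpha_p^{-r})$ and multiply over $p$. For $E^1_\kappa$ we have $\alpha_p=p^{\frac{\kappa-1}2}$, so the last assertion follows from Theorem \ref{karel}.
\end{proof}

\section{Fourier--Jacobi expansions}\label{FJ}

Throughout this section we fix $S\in\J_2(\Z)_+$ and a set $\Xi$ of representatives for $\Lambda/S\Lambda$. Put $D=\det(S)$.

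\subsection{Theta functions}
For $v,v'\in\Xi$, $\tau$ in the upper half-plane and $u\in\Lambda\otimes\C$, put
$$\theta_v(\tau,u)=\sum_{y\in v+S\Lambda}\e\big(\tfrac12\la S^{-1}y,y\ra\tau+\la y,u\ra\big),\qquad
\rho_{vv'}=|\Xi|^{-\frac12}\,\e(-\la S^{-1}v,v'\ra).$$
The $\theta_v$ are the Jacobi theta functions of an even lattice of rank $16$. For each $\tau$ they are linearly independent functions of $u$. The matrix $\rho$ is symmetric and unitary, and Poisson summation gives the classical formula
\begin{equation}\label{theta}
\theta_v\Big(-\frac1\tau,-\frac u\tau\Big)=\tau^8\,\e\Big(\frac{\la Su,u\ra}{2\tau}\Big)\sum_{v'\in\Xi}\overline{\rho_{vv'}}\,\theta_{v'}(\tau,u).
\end{equation}

Let $\Phi$ be any series \eqref{fourier} that converges absolutely on $\T$ and has $\bM'(\Z)$-invariant coefficients. Denote by $\Phi_S(\tau,u)$ the coefficient of $\e((S,W))$ in $\Phi([W,u,\tau])$. By \eqref{pairing}, \eqref{det} and \eqref{shift},
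$$\Phi_S=\sum_{v\in\Xi}\Phi_{S,v}(\tau)\,\theta_v(\tau,u),\qquad
\Phi_{S,v}(\tau)=\sum_na_\Phi([S,v,n])\,\e\Big(\frac{\det[S,v,n]}D\,\tau\Big).$$

\begin{lemma}\label{criterion}
The coefficients of $\e((S,W))$ in $\Phi|_{2k}\iota_3$ and in $\Phi$ agree if and only if
\begin{equation}\label{law}
\tau^{-\kappa}\,\Phi_{S,v}(-1/\tau)=\sum_{v'\in\Xi}\rho_{vv'}\,\Phi_{S,v'}(\tau)\qquad\text{for all }v\in\Xi.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{gen}, \eqref{pairing} and \eqref{theta}, the coefficient in $\Phi|_{2k}\iota_3$ is
$$\tau^{-2k}\,\e\Big(-\frac{\la Su,u\ra}{2\tau}\Big)\Phi_S\Big(-\frac1\tau,-\frac u\tau\Big)
=\sum_{v,v'}\tau^{-\kappa}\,\Phi_{S,v}(-1/\tau)\,\overline{\rho_{vv'}}\,\theta_{v'}(\tau,u).$$
Compare the coefficients of $\theta_{v'}$ and use ${}^t\bar\rho=\rho^{-1}$.
\end{proof}

\subsection{Matrices of determinant $D$}
Let $\mathcal R_D$ be the complex vector space whose basis is the set of cosets $SL_2(\Z)\gamma$ of integral $2\times2$ matrices of determinant $D$. The group $SL_2(\Z)$ acts on it from the right. For a matrix $\gamma$ of positive determinant with bottom row $(\gamma_{21},\gamma_{22})$, we use the normalization
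$$(f|_\kappa\gamma)(\tau)=\det(\gamma)^\kappa(\gamma_{21}\tau+\gamma_{22})^{-\kappa}f(\gamma\tau).$$
This is a right action. By linearity it defines $f|_\kappa R$ for $f\in M_\kappa(SL_2(\Z))$ and $R\in\mathcal R_D$.

Write $R\in\mathcal R_D$ in terms of the usual representatives, and define functions $\widehat R_a$, by
$$R=\sum_{a\mid D}\ \sum_{b\bmod D/a}r(a,b)\begin{pmatrix}a&b\\0&D/a\end{pmatrix},\qquad
\widehat R_a(m)=a\sum_{b\bmod D/a}r(a,b)\,\e\Big(\frac{abm}D\Big).$$
By finite Fourier inversion, $R\mapsto(\widehat R_a)_{a\mid D}$ is a bijection from $\mathcal R_D$ onto the families of functions on $\Z$ whose $a$-th member has period $D/a$. For $f=\sum_{m\ge0}c(m)q^m$ we have
\begin{equation}\label{expansion}
f|_\kappa R=\sum_{a\mid D}\sum_{m\ge0}a^{\kappa-1}\,\widehat R_a(m)\,c(m)\,\e\Big(\frac{a^2m}D\,\tau\Big).
\end{equation}

\begin{lemma}\label{faithful}
If $R\in\mathcal R_D$ and $E^1_\kappa|_\kappa R=0$ for infinitely many $\kappa$, then $R=0$.
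\end{lemma}

\begin{proof}
Suppose $R\ne0$. Let $a_0$ be the least $a$ with $\widehat R_a\ne0$. Choose $m_0\ge1$ with $\widehat R_{a_0}(m_0)\ne0$, and put $l=a_0^2m_0$. The coefficient of $\e(l\tau/D)$ in $E^1_\kappa|_\kappa R$ is
$$\sum_{a\mid D,\ a^2\mid l,\ a\ge a_0}\widehat R_a(l/a^2)\,a^{\kappa-1}\sigma_{\kappa-1}(l/a^2).$$
As $\kappa\to\infty$ we have $a^{\kappa-1}\sigma_{\kappa-1}(l/a^2)\sim(l/a)^{\kappa-1}$. So the term $a=a_0$ dominates, and the coefficient is non-zero for all large $\kappa$.
\end{proof}

\subsection{The theta components}

\begin{prop}\label{universal}
For each $v\in\Xi$ there is an element $R_v\in\mathcal R_D$, depending only on $S$ and $v$, with the following property. Put $T_n=[S,v,n]$. For every $\kappa$ and every $f\in M_\kappa(SL_2(\Z))$, the series
\begin{equation}\label{component}
\sum_{n\in\Z,\ \det(T_n)>0}A_f(T_n)\,\e\Big(\frac{\det(T_n)}D\,\tau\Big)
\end{equation}
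equals $f|_\kappa R_v$ with its constant term removed.
\end{prop}

\begin{proof}
For $a\mid D$ and $m\ge1$, put $\chi_a(m)=\phi(a,T_n)$ if $a^2m=\det(T_n)$ for an integer $n$, which is then unique. Otherwise put $\chi_a(m)=0$. By Lemma \ref{key}(2), only divisors $a$ of $D$ contribute to the sum \eqref{linear} for $A_f(T_n)$. So \eqref{component} equals
$$\sum_{a\mid D}\sum_{m\ge1}a^{\kappa-1}\chi_a(m)\,c(m)\,\e\Big(\frac{a^2m}D\,\tau\Big).$$
By \eqref{det}, the equation $a^2m=\det(T_n)$ is equivalent to $a^2(m+D/a)=\det(T_{n+a})$. Since $T_{n+a}\equiv T_n\bmod a\J(\Z)$, Lemma \ref{key}(1) shows that $\chi_a$ has period $D/a$. Let $R_v$ be the element of $\mathcal R_D$ corresponding to the family $(\chi_a)$, and compare with \eqref{expansion}.
\end{proof}

\begin{prop}\label{identity}
Let $\omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For every $v\in\Xi$ we have, in $\mathcal R_D$,
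$$R_v\,\omega=\sum_{v'\in\Xi}\rho_{vv'}R_{v'}.$$
\end{prop}

\begin{proof}
Let $k\ge10$ be arbitrary and put $\Phi=C_{2k}^{-1}E_{2k}$. By Lemma \ref{kohnen}, the non-constant part of $\Phi_{S,v}$ is the series \eqref{component} for $f=E^1_\kappa$. Hence $\Phi_{S,v}=E^1_\kappa|_\kappa R_v+b_v$ for some constants $b_v$. Since $\Phi$ is a modular form, \eqref{law} holds. It reads
$$E^1_\kappa\big|_\kappa\Big(R_v\omega-\sum_{v'}\rho_{vv'}R_{v'}\Big)=\sum_{v'}\rho_{vv'}b_{v'}-b_v\tau^{-\kappa}.$$
The left side is invariant under $\tau\mapsto\tau+D$, by \eqref{expansion}. This forces $b_v=0$ for every $v$, so the left side vanishes. As $k$ was arbitrary, Lemma \ref{faithful} gives the claim.
\end{proof}

\section{Construction of the cusp forms}\label{construction}

For any $f\in S_\kappa(SL_2(\Z))$, not necessarily an eigenform, put
$$F_f(Z)=\sum_{T\in\J(\Z)_+}A_f(T)\,\e((T,Z)).$$
If $f$ is a normalized eigenform, then $F_f$ is the series $F$ of the introduction, by Lemma \ref{kohnen}.

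\begin{theorem}\label{modular}
The map $f\mapsto F_f$ is a linear injection from $S_{2k-8}(SL_2(\Z))$ into the space of cusp forms of weight $2k$ for $\Gamma$.
\end{theorem}

\begin{proof}
We begin with convergence. Hecke's bound $c(m)=O(m^{\kappa/2})$ and Lemma \ref{key}(3) give $A_f(T)=O(\det(T)^{\kappa/2+11})$. If $T\in\J(\Z)_+$ has trace $t$, then $\det(T)\le t^3$ and $(T,T)\le t^2$. In particular there are $O(t^{27})$ such $T$. For $Z$ in a compact subset of $\T$ we have $(T,\operatorname{Im}Z)\ge\epsilon t$ with a fixed $\epsilon>0$. So $F_f$ converges absolutely and locally uniformly.

Next we check the generators of Lemma \ref{gen}. Invariance under $-1$ and the $p_B$ is clear, and invariance under $\bM'(\Z)$ follows from Lemma \ref{key}(3). For $\iota_3$, note that only indices $S\in\J_2(\Z)_+$ occur in $F_f$ and in $F_f|_{2k}\iota_3$. Fix such an $S$. As $c(0)=0$, Proposition \ref{universal} gives $(F_f)_{S,v}=f|_\kappa R_v$. By Proposition \ref{identity},
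$$(F_f)_{S,v}\big|_\kappa\omega=f|_\kappa(R_v\omega)=\sum_{v'}\rho_{vv'}\,f|_\kappa R_{v'}=\sum_{v'}\rho_{vv'}\,(F_f)_{S,v'}.$$
This is \eqref{law}, so $F_f|_{2k}\iota_3=F_f$ by Lemma \ref{criterion}.

Thus $F_f$ is a modular form. It is a cusp form because its coefficients are supported on $\J(\Z)_+$. Finally, Lemma \ref{key}(2) gives $A_f(\diag(1,1,n))=c(n)$, so the map is injective.
\end{proof}

\begin{remark}
By \eqref{linear}, the Fourier coefficients of $F_f$ are integers whenever those of $f$ are.
\end{remark}

\section{Hecke operators and their eigenvalues}\label{Hecke}

We allow all rational similitudes with positive multiplier, because Section \ref{Lfun} needs them. For $t\in\Q_{>0}$ define $d_t\in\bG(\R)$ by
$$d_t(X,\xi,X',\xi')=t^{-\frac32}(tX,\ t^3\xi,\ t^2X',\ \xi').$$
It acts by $Z\mapsto tZ$ and normalizes $\bG(\Q)$ and $\bP(\Q)$. Let $\mathcal G$ and $\mathcal P$ be the groups obtained by adjoining all $d_t$ to $\bG(\Q)$ and to $\bP(\Q)$. By Theorem \ref{baily}, $\mathcal G=\mathcal P\Gamma=\Gamma\mathcal P$.

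An element $g\in\mathcal P$ acts by $Z\mapsto UZ+B$, where $B\in\J(\Q)$ and $U\in GL(\J(\Q))$ preserves the positive cone. There is a character $\mu:\mathcal P\to\Q_{>0}$, trivial on $\mathcal P\cap\Gamma$, such that
$$\det(UX)=\det({}^tUX)=\mu(g)\det(X),\qquad j(g,Z)^{-2}=\mu(g).$$

For $h\in\mathcal G$, write $\Gamma h\Gamma$ as a finite disjoint union $\bigsqcup_i\Gamma g_i$ with $g_i\in\mathcal P$, and put $\mu_i=\mu(g_i)$. Define
$$\Phi|[\Gamma h\Gamma]=\sum_i\Phi|_{2k}g_i,\qquad
\lambda_h(\{X_p\})=\sum_i\mu_i^{\frac92}\prod_pX_p^{\ord_p\mu_i}.$$
The Hecke operators considered in \cite{KY} are linear combinations of these. The following theorem therefore completes the proof of Theorem \ref{main1}.

\begin{theorem}\label{eigen}
Let $f\in S_{2k-8}(SL_2(\Z))$ be a normalized eigenform and $F=F_f$. Then $F|[\Gamma h\Gamma]=\lambda_h(\{\alpha_p\})F$ for all $h\in\mathcal G$.
\end{theorem}

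\begin{proof}
We first treat $E_{2k}$. Define $\varepsilon$ on $\mathcal G$ by $\varepsilon(g\gamma)=\mu(g)^{-k}$ for $g\in\mathcal P$ and $\gamma\in\Gamma$. Then $E_{2k}=\sum_{x\in\mathcal P\backslash\mathcal G}\varepsilon(x)j(x,Z)^{-2k}$, and so
$$E_{2k}|[\Gamma h\Gamma]=\sum_{x\in\mathcal P\backslash\mathcal G}\Big(\sum_i\varepsilon(xg_i^{-1})\Big)j(x,Z)^{-2k}.$$
We may take $x\in\Gamma$. Then $x$ permutes the cosets $g_i^{-1}\Gamma$, so the inner sum is $\sum_i\mu_i^k=\lambda_h(\{p^{k-\frac92}\})$. Thus $E_{2k}$ is an eigenform with this eigenvalue.

For $T\in\J(\Q)_+$ put $\widetilde f_T=\prod_p\widetilde f^p_T(X_p)$ if $T$ is integral, and $\widetilde f_T=0$ otherwise. Write $g_iZ=U_iZ+B_i$ and $T^{(i)}={}^tU_i^{-1}T$, and consider
$$\Delta_T=\sum_i\mu_i^{\frac92}\,\e((T^{(i)},B_i))\,\widetilde f_{T^{(i)}}-\lambda_h\widetilde f_T.$$
This is a Laurent polynomial in finitely many $X_p$, and it does not depend on $k$. Since $\det(T^{(i)})=\mu_i^{-1}\det(T)$, the $T$-th Fourier coefficient of $F|[\Gamma h\Gamma]-\lambda_h(\{\alpha_p\})F$ is
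$$\det(T)^{k-\frac92}\,\Delta_T(\{\alpha_p\}).$$
The same computation for $C_{2k}^{-1}E_{2k}$ shows that $\Delta_T(\{p^{k-\frac92}\})=0$ for every $k\ge10$. Under this substitution, distinct monomials become the functions $k\mapsto r^{k-\frac92}$ for distinct $r\in\Q_{>0}$. These functions are linearly independent. Hence $\Delta_T=0$ for all $T$.
\end{proof}

\section{The standard $L$-function of degree $56$}\label{Lfun}

It remains to translate Theorem \ref{eigen} into Satake parameters. As pointed out in \cite[Section 2]{KY2}, the $L$-function should be attached to the adjoint group $\bG^{\rm ad}$. This group is split over every $\Q_p$, and its dual group is the simply connected group $E_7(\C)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $K=\prod_p\bG^{\rm ad}(\Z_p)$. The group $\mathcal G/\{\pm1\}$ consists of the points of $\bG^{\rm ad}(\Q)$ in the identity component of $\bG^{\rm ad}(\R)$. Strong approximation for $\bG$ gives $\bG^{\rm ad}(\A_f)/K=\mathcal G/\Gamma$. So $F$ defines a $K$-invariant cusp form on $\bG^{\rm ad}(\A)$. We let $\pi_F$ be any irreducible summand of the representation that it generates.

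Choose $s_p$ with $p^{s_p}=\alpha_p$. The Siegel parabolic subgroup has modulus character $|\mu|^9$. Consider the product over $p$ of the normalized spherical vectors in the representations induced from the characters $|\mu|_p^{s_p}$ of this subgroup. Its value at $g_i^{-1}$ is
$$\prod_p|\mu_i^{-1}|_p^{\frac92+s_p}=\mu_i^{\frac92}\prod_p\alpha_p^{\ord_p\mu_i}.$$
By Theorem \ref{eigen}, this vector has the same Hecke eigenvalues as $F$. Hence the Satake parameter of $\pi_F$ at $p$ is
$$\mu(\alpha_p)\,\psi\big(\diag(p^{\frac12},p^{-\frac12})\big).$$
Here $\mu=2\varpi_7$ is viewed as a cocharacter of $E_7(\C)$, and $\psi:SL_2(\C)\to E_6(\C)$ is the principal homomorphism.

Under $E_6(\C)$, the $56$-dimensional representation splits into pieces of dimensions $1,27,27,1$, on which $\mu$ has weights $3,1,-1,-3$. Under $\psi$, each piece of dimension $27$ is ${\rm Sym}^{16}\oplus{\rm Sym}^8\oplus{\rm Sym}^0$ (see \cite{Gr}). The $56$ eigenvalues of the Satake parameter are therefore
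$$\alpha_p^{\pm3},\qquad\alpha_p^{\pm1},\qquad\alpha_p^{\pm1}p^i\ \ (|i|\le4),\qquad\alpha_p^{\pm1}p^i\ \ (|i|\le8).$$
The first four give the Euler factor of $L(s,{\rm Sym}^3\pi_f)$, and the others give the Euler factors of the two products.
\end{proof}

\end{document}
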